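# Exact Existence Conditions for Distributed Observers of Linear Systems with Unknown Inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a directed network of sensors that exchange only their estimates can track a linear system driven by unknown inputs. In continuous time with bounded inputs, every node can estimate the state if and only if the pooled measurements of each source component are strongly detectable. This holds under a mild assumption, which is met whenever the input matrix has full column rank. No node has to satisfy a rank condition, and the parts of the state that single nodes can reconstruct need not determine the state. In discrete time with arbitrary inputs, we give necessary and sufficient conditions for estimating any linear function of the state and input. When they hold, a linear time-invariant observer exists. When they fail, no causal scheme converges under all vanishing link noise. Two examples separate these conditions from existing ones.

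## 1 Introduction

An observer reconstructs the state of a system from its inputs and outputs. In a large system these signals are seldom available in one place. For example, each area of a power grid measures a few voltages and knows its own generation, but it does not know the loads and control actions elsewhere. Each area therefore faces its own unknown inputs and must rely on its neighbors.

A distributed observer lets every node send its current estimate to its neighbors and requires all estimates to converge. This paper asks for which systems and networks such an observer exists.

*Literature review.* For a single sensor, Hautus [1] showed that a linear unknown input observer exists exactly when the system is strongly detectable and satisfies a rank condition. For bounded inputs in continuous time, exact differentiators remove the rank condition [2, 3]. For networks without unknown inputs, the exact condition is detectability from the pooled measurements of each source component [4, 5, 6].

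The first designs for networks with unknown inputs [7, 8] impose the rank condition at every node. Disarò, Fattore and Valcher [9] use decentralized control theory to characterize when a discrete-time linear state observer with augmented dynamics exists. For bounded inputs in continuous time, Zhao, Yang, Parisini and Chen [10] and Cao and Yin [11] remove the local rank conditions on undirected graphs. They require instead that the functions of the state which individual nodes can reconstruct should together determine the state. In [10], such a condition is reported to be necessary and sufficient for the design. It is stronger than what a centralized observer needs, and to our knowledge it was not known whether the centralized condition suffices.

For a function of the state, centralized existence conditions are available [12, 13]. For networks, Mitra and Sundaram [14] give sufficient conditions in the absence of inputs, using an enlarged vector of estimated quantities.

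*Contributions.* First, we prove that for bounded inputs in continuous time the centralized condition does suffice, on any directed graph (Theorem 1). The differences between neighboring estimates carry local residuals to one node, which combines them. These differences vanish as the estimates converge.

Second, we characterize the existence of discrete-time distributed observers for an arbitrary linear function of the state and input, with arbitrary direct feedthrough (Theorem 2). Here the centralized condition does not suffice. The converse statements in both theorems cover nonlinear and time-varying schemes.

*Notation.* The maximum norm of a vector is $|\cdot|$, and $\|\cdot\|$ is the induced matrix norm. The pseudoinverse and conjugate transpose of $M$ are $M^\dagger$ and $M^*$, and $\operatorname{col}$ stacks matrices. The function $\operatorname{sgn}$ acts componentwise, with $\operatorname{sgn}0=[-1,1]$. A point $\lambda\in\mathbb C$ is *unstable* if $\operatorname{Re}\lambda\ge0$ in continuous time, or $|\lambda|\ge1$ in discrete time.

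## 2 Problem Statement

Consider the system

$$
\sigma x=Ax+Bd,\qquad y_i=C_ix+D_id\quad(i=1,\dots,N),\qquad z=Ex+Fd, \tag{1}
$$

where $\sigma$ is the time derivative or the forward shift. Here $x\in\mathbb R^n$ is the state, $d\in\mathbb R^p$ is the input, $y_i$ is the measurement of node $i$, and $z\in\mathbb R^r$ is to be estimated. Inputs known to node $i$ are included as rows of $y_i$.

Node $i$ has a set $\mathcal N_i$ of in-neighbors in a fixed directed graph, with $i\notin\mathcal N_i$. A *source component* is a strongly connected component with no incoming edge. Node $i$ produces an estimate $\hat z_i$, with error $e_i=\hat z_i-z$. From each $j\in\mathcal N_i$ it receives only $\hat z_j+\nu_{ij}$, where $\nu_{ij}$ is link noise. We study two settings.

- **Continuous time.** The target is $z=x$. The input is measurable, with $|d(t)|\le\bar d$ for a known $\bar d>0$, and the link noise is measurable and locally bounded. Each node is a finite-dimensional system, possibly discontinuous, whose solutions exist for all time. Its estimate $\hat x_i$ is a linear function of its state.
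- **Discrete time.** The matrices $E,F$ and the input sequence are arbitrary. The estimate $\hat z_i(k)$ may be any function of $k$, of $y_i(0),\dots,y_i(k)$, and of the values received before time $k$.

**Definition 1.** The nodes form a *distributed observer* if all errors tend to zero for every $x(0)$, every admissible input and every link noise that tends to zero. In continuous time this must hold along every solution.

The problem is as follows: *Given (1) and the graph, decide whether a distributed observer exists, and construct one if it does.*

## 3 Preliminary Material

### 3.1 System Transformation

We first eliminate the input at each node, using the decomposition of the feedthrough matrix in [15, 16]. Let the columns of $V_i$ and $U_i$ be orthonormal bases of $\ker D_i$ and $\ker D_i^\top$, and put $\hat A_i=A-BD_i^\dagger C_i$. Since $d=D_i^\dagger(y_i-C_ix)+V_iV_i^\top d$,

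$$
\sigma x=\hat A_ix+BD_i^\dagger y_i+BV_iV_i^\top d,\qquad U_i^\top y_i=U_i^\top C_ix .
$$

Let the rows of $J_i$ be a basis of the left kernel of $BV_i$. Every trajectory then satisfies

$$
P_i(\sigma)x+Q_iy_i=0,\qquad
P_i(s)=\begin{bmatrix}J_i(sI-\hat A_i)\\ U_i^\top C_i\end{bmatrix},\quad
Q_i=-\begin{bmatrix}J_iBD_i^\dagger\\ U_i^\top\end{bmatrix}. \tag{2}
$$

Empty matrices are allowed throughout.

### 3.2 Invisible Subspaces and Strong Detectability

**Definition 2.** The *invisible subspace* $\mathcal Z_i(\lambda)$ consists of all $\zeta\in\mathbb C^r$ for which some complex trajectory of (1) has $y_i\equiv0$ and $z(t)=e^{\lambda t}\zeta$, or $z(k)=\lambda^k\zeta$ in discrete time.

In discrete time, $\mathcal Z_i(\infty)$ consists of the values $z(K)$, $K\ge0$, of complex trajectories with $x(0)=0$, $y_i(k)=0$ for $k\le K$, and $z(k)=0$ for $k<K$.

For $z=x$, the definition and the transformation above give

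$$
\mathcal Z_i(\lambda)=\{x:\ (\lambda I-A)x=Bd,\ \ C_ix+D_id=0\ \text{ for some }d\}=\ker P_i(\lambda). \tag{3}
$$

Both theorems involve the following condition:

$$
\bigcap_{j\in\mathcal C}\mathcal Z_j(\lambda)=\{0\}\quad\text{for every source component $\mathcal C$ and every unstable $\lambda$.} \tag{Z}
$$

**Definition 3.** A source component $\mathcal C$ is *strongly detectable* if, for every unstable $\lambda$, the equations $(\lambda I-A)x=Bd$ and $C_jx+D_jd=0$ for all $j\in\mathcal C$ imply $x=0$.

This is the condition of [1] for the pooled measurements. It uses one input $d$ for all nodes, whereas (3) allows a different input at each node. The following assumption removes the difference.

**Assumption 1.** For any $d_1,\dots,d_N\in\ker B$, there is $d\in\ker B$ with $D_id=D_id_i$ for all $i$.

The assumption holds if $B$ has full column rank, and also if all $D_i=0$. It remains true when we append inputs that each affect only one node's measurement.

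**Lemma 1.** *Let $z=x$ and let Assumption 1 hold. Then (Z) holds if and only if every source component is strongly detectable.*

*Proof.* By (3), condition (Z) implies strong detectability. Conversely, let $x\in\mathcal Z_j(\lambda)$ with input $d_j$, for every $j\in\mathcal C$. Fix $j_0\in\mathcal C$. Each $d_j-d_{j_0}$ lies in $\ker B$, so some $d'\in\ker B$ satisfies $D_jd'=D_j(d_j-d_{j_0})$ for all $j\in\mathcal C$. The input $d_{j_0}+d'$ works for all these nodes, and hence $x=0$. ∎

For a general target in discrete time, we need a substitute for (2). Let $\Omega=\{|s|\ge1\}\cup\{\infty\}$, and let $\mathcal S$ be the ring of real rational functions with no pole in $\Omega$. This ring is a principal ideal domain. A matrix over $\mathcal S$ has a left inverse over $\mathcal S$ exactly when it has full column rank throughout $\Omega$ [17]. We call a square matrix *unimodular* if it is invertible over $\mathcal S$.

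**Lemma 2.** *In discrete time, there are matrices $R_i,S_i$ over $\mathcal S$ such that*

1. *the filtered signal $R_iz+S_iy_i$ decays exponentially along every trajectory;*
2. *$\ker R_i(\lambda)=\mathcal Z_i(\lambda)$ for every $\lambda\in\Omega$.*

*Proof.* Put

$$
\Delta=\begin{bmatrix}I-s^{-1}A&-s^{-1}B\\ C_i&D_i\end{bmatrix},\qquad \bar E=\begin{bmatrix}E&F\end{bmatrix}.
$$

The rows $b\in\mathcal S^{1\times r}$ for which $b\bar E$ is an $\mathcal S$-combination of the rows of $\Delta$ form a submodule. Let the rows of $R_i$ be a basis of it, and write $R_i\bar E=[\,L_i\ \ {-S_i}\,]\Delta$. Regard signals as formal power series in $s^{-1}$. Then $\Delta\operatorname{col}(x,d)=\operatorname{col}(x(0),y_i)$, so

$$
R_iz+S_iy_i=L_ix(0).
$$

This proves the first claim. Applying the identity to the trajectories in Definition 2 gives $\mathcal Z_i(\lambda)\subseteq\ker R_i(\lambda)$.

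For the reverse inclusion, let $R_i(\lambda)\zeta=0$. Let $\mathcal O$ be the ring of complex rational functions with no pole at $\lambda$. Put $\tau=s-\lambda$, or $\tau=s^{-1}$ if $\lambda=\infty$.

Suppose that $a\Delta+b\bar E=0$ for rows $a,b$ over $\mathcal O$. Multiply by a scalar $u\in\mathcal S+\mathrm i\mathcal S$ with $u(\lambda)\neq0$ that cancels their poles in $\Omega$. Then $ub=b_1+\mathrm ib_2$, with $b_1,b_2$ in the row module of $R_i$. Hence $b(\lambda)\zeta=0$. It follows that

$$
a\Delta+b\bar E\ \longmapsto\ b\zeta/\tau \pmod{\mathcal O}
$$

is a well-defined $\mathcal O$-linear map from a submodule of $\mathcal O^{1\times(n+p)}$ to $\mathbb C(s)/\mathcal O$. The latter is a divisible module over a principal ideal domain, so it is injective. The map therefore extends to $\mathcal O^{1\times(n+p)}$. The images of the unit rows give a rational column $w$ such that $\Delta w$ and $\bar Ew-\zeta/\tau$ have no pole at $\lambda$.

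If $\lambda$ is finite, then $\operatorname{col}(x(k),d(k))=\operatorname{Res}_{s=\lambda}s^kw(s)$ is a trajectory with $y_i\equiv0$ and $z(k)=\lambda^k\zeta$.

If $\lambda=\infty$, expand $w=\sum_k\operatorname{col}(x(k),d(k))s^{-k}$. The coefficients vanish for all sufficiently negative $k$. Up to time $-1$ they form a trajectory with $y_i=0$, with $z(k)=0$ for $k<-1$, and with $z(-1)=\zeta$. A time shift gives $\zeta\in\mathcal Z_i(\infty)$. ∎

### 3.3 Exact Differentiation

We use the following result of Levant [2].

**Lemma 3.** *For every integer $q\ge1$ and every $\ell>0$, there are positive gains $\beta_0,\dots,\beta_q$ and constants $c_0,\dots,c_q$ with the following property. Let $f_0^{(q)}$ be $\ell$-Lipschitz, and let $f$ be measurable with $|f-f_0|\le\rho$. Then every solution of*

$$
\begin{aligned}
\dot\theta_k&=\theta_{k+1}-\beta_k|\theta_0-f|^{\frac{q-k}{q+1}}\operatorname{sgn}(\theta_0-f),\qquad 0\le k<q,\\
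\dot\theta_q&\in-\beta_q\operatorname{sgn}(\theta_0-f)
\end{aligned} \tag{4}
$$

*satisfies $|\theta_k-f_0^{(k)}|\le c_k\rho^{(q+1-k)/(q+1)}$ for all $k$ after a finite time.*

In particular, if $f-f_0\to0$, then $\theta_k-f_0^{(k)}\to0$. We apply (4) to vector signals componentwise.

## 4 Algorithms for Distributed Estimation with Unknown Inputs

Both algorithms treat each source component separately. Within a component we label the nodes $1,2,\dots$ and call node 1 the *root*. Every node outside the source components follows one in-neighbor, its *parent*, in a spanning forest that starts from these components.

### 4.1 Continuous Time

Assume (Z) and fix a source component. Put $w_{ij}=1/|\mathcal N_i|$ for $j\in\mathcal N_i$, and $w_{ij}=0$ otherwise. Let $W=(w_{ij})_{i,j\neq1}$. Every node is reachable from the root, so $G=(I-W)^{-1}=\sum_{k\ge0}W^k$ exists. Define

$$
\pi_1=1,\qquad \pi_j=\sum_{l\neq1}w_{1l}G_{lj}\quad(j\neq1).
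$$

These numbers are positive, since every node has a path to the root.

By (Z) and (3), $\operatorname{col}(P_i)$ has full column rank in the closed right half-plane. Its Smith form gives polynomial matrices $X_i$ and a Hurwitz polynomial $h$ with $\sum_iX_iP_i=hI$. Set

$$
\varphi=(s+1)^{-q},\qquad \Theta_i=\frac{\varphi X_i}{\pi_ih},\qquad T_i=\Theta_iP_i,\qquad\text{so that}\quad\sum_i\pi_iT_i=\varphi I. \tag{5}
$$

Here $q\ge2$ is even and so large that all $(s+1)^{q/2}\Theta_i$ and $(s+1)^{q/2}T_i$ are proper.

Write $\mathbf T=\operatorname{diag}(T_i)$, $\mathbf G=\operatorname{diag}(0,G)\otimes I_n$, $\mathbf 1=\operatorname{col}(I_n,\dots,I_n)$ and $\boldsymbol\pi=[\pi_1I_n\ \ \pi_2I_n\ \cdots]$. For $\kappa>0$, let

$$
\Phi=\varphi^{-1}\boldsymbol\pi(I-\kappa\mathbf{TG})^{-1}\mathbf T\mathbf 1
=I+\kappa\varphi^{-1}\boldsymbol\pi\mathbf{TG}(I-\kappa\mathbf{TG})^{-1}\mathbf T\mathbf 1. \tag{6}
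$$

Each of the two outer factors $\mathbf T$ in the last term absorbs $(s+1)^{q/2}$. By the small gain theorem, we can thus fix $\kappa$ so small that $I-\kappa\mathbf{TG}$, $\Phi$ and their inverses are proper and stable.

Next, append to the plant the filters $\dot f_k=-f_k+f_{k-1}$, $f_k(0)=0$, for $1\le k\le q$, where $f_0=x$. With $\chi=\operatorname{col}(x,f_1,\dots,f_q)$, this defines

$$
\dot\chi=\bar A\chi+\bar Bd,\qquad \bar C\chi=f_q=\varphi x,\qquad H\chi=x .
$$

We have $\bar C(\bar A+I)^k\chi=f_{q-k}$ for $k\le q$, so $(\bar C,\bar A)$ is observable. Choose $L$ such that $A_L=\bar A-L\bar C$ is Hurwitz. The matrix $\bar CA_L^k$ differs from $\bar C(\bar A+I)^k$ by a left combination of the matrices $\bar C(\bar A+I)^j$ with $j<k$. Therefore

$$
O=\operatorname{col}(\bar C,\bar CA_L,\dots,\bar CA_L^q)\ \text{is invertible},\qquad \bar CA_L^k\bar B=0\quad(k<q). \tag{7}
$$

**Algorithm 1.** All filters have stable realizations, and all initial states are arbitrary.

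*Residual, at every node of the component:*

$$
m_i=\kappa\,(T_i\hat x_i+\Theta_iQ_iy_i). \tag{8}
$$

*Estimate, at nodes $i\neq1$:*

$$
\hat x_i=\xi_i+m_i,\qquad \dot\xi_i\in A\xi_i+\gamma\varepsilon_i+\mu\operatorname{sgn}\varepsilon_i,\qquad \varepsilon_i=\sum_jw_{ij}(\hat x_j+\nu_{ij})-\xi_i. \tag{9}
$$

*Estimate, at the root:*

$$
\begin{aligned}
\psi&=m_1+\sum_jw_{1j}(\hat x_j+\nu_{1j}-\hat x_1), & \bar y&=\varphi\hat x_1-\kappa^{-1}\Phi^{-1}\psi,\\
\dot{\hat\chi}&=\bar A\hat\chi+L(\bar y-\bar C\hat\chi), & \dot v&\in-v+\mu_0\operatorname{sgn}(HO^{-1}\theta-v),\\
\hat x_1&=H\hat\chi+v,
\end{aligned} \tag{10}
$$

where $\theta=\operatorname{col}(\theta_0,\dots,\theta_q)$ is the state of (4) with input $f=\bar y-\bar C\hat\chi$.

*Nodes outside the source components* use (9) with $m_i=0$ and weight one on the parent.

The filters in (8) are strictly proper, so each estimate is a linear function of the node's state. The right-hand side of the whole system is measurable in time. It is upper semicontinuous in the state, has compact convex values, and grows at most linearly. Solutions therefore exist for all time.

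**Theorem 1 (Continuous time, bounded inputs).** *If (Z) holds, then Algorithm 1 is a distributed observer for suitable constant gains. Under Assumption 1, the following are equivalent:*

1. *Every source component is strongly detectable.*
2. *A distributed observer exists.*
3. *For every source component, some causal estimator with direct access to all its measurements has an error that tends to zero for all $x(0)$ and all admissible inputs.*

### 4.2 Discrete Time

Suppose that $\mathcal Z_i(\infty)=\{0\}$ for all $i$. By Lemma 2, $R_i(\infty)$ has a real left inverse $Y_i$. Put $R_i^0=Y_iR_i$, so that $R_i^0(\infty)=I$. Let $\Pi_i$ select the $i$th block of $\operatorname{col}(\hat z_1,\hat z_2,\dots)$, and put

$$
\Gamma_i=\operatorname{col}\big(R_i\Pi_i,\ (\Pi_i-\Pi_j)_{j\in\mathcal N_i}\big).
$$

Call a block row $M_i=[M_{i1}\ M_{i2}\ \cdots]$ *admissible* if

$$
M_i=R_i^0\Pi_i+s^{-1}K_i\Gamma_i\quad\text{for some $K_i$ over $\mathcal S$.} \tag{11}
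$$

Such a row involves only node $i$ and its in-neighbors, and $M_i(\infty)=\Pi_i$. Moreover, $\sum_jM_{ij}=\tilde Y_iR_i$ for some $\tilde Y_i$ over $\mathcal S$.

**Algorithm 2.** Choose admissible rows such that $M=\operatorname{col}(M_i)$ is unimodular, as in Section 5.3. Using stable realizations, node $i$ computes

$$
\hat z_i=(I-M_{ii})\hat z_i-\sum_{j\in\mathcal N_i}M_{ij}(\hat z_j+\nu_{ij})-\tilde Y_iS_iy_i. \tag{12}
$$

The filters acting on estimates are strictly proper, so (12) uses only past estimates.

**Theorem 2 (Discrete time, arbitrary inputs and target).** *The following are equivalent:*

1. *Condition (Z) holds, and $\mathcal Z_i(\infty)=\{0\}$ for every node $i$.*
2. *There is a finite-dimensional linear time-invariant distributed observer. Without link noise, its errors decay exponentially from all initial conditions.*
3. *There is a distributed observer, possibly nonlinear and time-varying.*

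**Remark 1.** The first condition is a finite test. The matrices $R_i$ can be computed from a Hermite form over $\mathcal S$. Once all $R_i(\infty)$ have full column rank, (Z) needs checking only at the finitely many unstable zeros of $\det R_1^0$ in each source component.

## 5 Observer Analysis

### 5.1 Convergence of Algorithm 1

We prove the first statement of Theorem 1. With Lemma 1, it gives the implication from 1 to 2. Sign-based tracking as in (9) is familiar from [18], and the combination of a Luenberger observer with an exact differentiator comes from [3]. The main task is to show that the root obtains a valid measurement, although its own estimate circulates through the network.

*Step 1: the root obtains a filtered copy of the state.* Write $\doteq$ for equality up to a free response of a fixed stable linear system. By (2) and (8), $m\doteq\kappa\mathbf Te$. Define the tracking deviations

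$$
\delta_i=\hat x_1+(\mathbf Gm)_i-\hat x_i,\qquad\text{so that}\quad \delta_1=0,\quad e=\mathbf 1e_1+\mathbf Gm-\delta. \tag{13}
$$

Solving for $m$ gives

$$
m\doteq\kappa(I-\kappa\mathbf{TG})^{-1}\mathbf T(\mathbf 1e_1-\delta). \tag{14}
$$

By (13) and the definition of $\pi_j$,

$$
\psi=\boldsymbol\pi m+\sum_jw_{1j}(\nu_{1j}-\delta_j).
$$

By (6) and (14), the contribution of $e_1$ to $\psi$ is $\kappa\varphi\Phi e_1$. Since $\varphi\hat x_1-\varphi e_1\doteq\bar C\chi$, it follows that

$$
\bar y=\bar C\chi+\vartheta, \tag{15}
$$

where $\vartheta$ is the output of a proper stable linear system driven only by $\delta$ and $\nu$. With $\tilde\chi=\chi-\hat\chi$, we obtain

$$
\dot{\tilde\chi}=A_L\tilde\chi+\bar Bd-L\vartheta,\qquad e_1=v-H\tilde\chi. \tag{16}
$$

*Step 2: the gains of the root.* Let $\chi^d$ solve $\dot\chi^d=A_L\chi^d+\bar Bd$ with $\chi^d(0)=0$. Both $\chi^d$ and $\dot\chi^d$ are bounded by known multiples of $\bar d$. By (7), the derivatives of $\bar C\chi^d$ of orders $0,\dots,q$ form the vector $O\chi^d$. The last derivative is Lipschitz with a known constant. Tune (4) for a larger constant, and choose

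$$
\mu_0>\sup|H\chi^d+H\dot\chi^d|, \tag{17}
$$

where the supremum is over time and admissible inputs.

*Step 3: the tracking deviations vanish.* By (10) and (14)–(16), $e_1$ and $m$ are linear functions of the state $\eta$ of one stable linear system. Its inputs are $\delta$, $\nu$, $d$, and the sign term in $\dot v$, which is bounded by $\mu_0$. Its matrices do not depend on $\gamma$ or $\mu$. The free responses are included through $\eta(0)$.

For $i\ne1$, (13) and $(I-W)G=I$ give

$$
\varepsilon_i=\delta_i-\sum_{j\neq1}w_{ij}\delta_j+\sum_jw_{ij}\nu_{ij}. \tag{18}
$$

Also, $\delta_i=x+b_i-\xi_i$, where $b_i=e_1+(\mathbf Gm)_i-m_i$ is a linear function of $\eta$. Hence

$$
\dot\delta_i\in g_i-\gamma\varepsilon_i-\mu\operatorname{sgn}\varepsilon_i,\qquad g_i=A\delta_i+\dot b_i-Ab_i+Bd. \tag{19}
$$

Let $\omega_i=\sum_jG_{ij}\ge1$ and $\bar\omega=\max_i\omega_i$. Then $\omega_i-\sum_{j\ne1}w_{ij}\omega_j=1$. Fix $\rho\in(0,1]$, and consider only times after which all $|\nu_{ij}|\le\rho$. Put

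$$
V=\max\Big\{0,\ \max_{i\neq1}\frac{|\delta_i|}{\omega_i}-\rho\Big\}.
$$

In a suitable quadratic norm $|\cdot|_*$, there are constants $\alpha,a,b>0$ such that, almost everywhere,

$$
\frac{d}{dt}|\eta|_*\le-\alpha|\eta|_*+b(V+1),\qquad |g_i|\le a(|\eta|_*+V+1). \tag{20}
$$

These constants do not depend on $\gamma$, $\mu$, $\rho$ or the initial conditions.

Suppose that $V>0$, and take a component of some $\delta_i$ that attains the maximum. By symmetry, assume that it equals $\omega_i(V+\rho)$. By (18), the same component of $\varepsilon_i$ is at least

$$
\Big(\omega_i-\sum_{j\ne1}w_{ij}\omega_j\Big)(V+\rho)-\rho=V>0 .
$$

The derivative of a finite maximum of absolutely continuous functions agrees almost everywhere with that of any maximizing function. Thus (19) gives

$$
\dot V\le-\frac{\gamma V+\mu}{\bar\omega}+a(|\eta|_*+V+1)\quad\text{a.e. on }\{V>0\}, \tag{21}
$$

while $\dot V=0$ almost everywhere on $\{V=0\}$. Choose $\gamma>\|A\|$ and $\mu>\|B\|\bar d$ so large that

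$$
\frac{\alpha\gamma}{2a\bar\omega}-\frac\alpha2-b\ge\frac{\alpha^2}{4a},\qquad \mu>a\bar\omega\Big(3+\frac{2b}{\alpha}\Big). \tag{22}
$$

By (20)–(22), the function $\Upsilon=|\eta|_*+\frac{\alpha}{2a}V$ satisfies

$$
\dot\Upsilon\le-\frac\alpha2\Upsilon+b+\frac\alpha2 .
$$

Therefore $|\eta|_*\le2+2b/\alpha$ after a finite time. Since (22) implies $\gamma\ge a\bar\omega$, the right-hand side of (21) is from then on bounded above by a negative constant. So $V$ reaches zero and stays there. As $\rho$ was arbitrary, $\delta\to0$. If the component is a single node, $\delta=0$ and this step is unnecessary.

*Step 4: the errors vanish.* Since $\delta\to0$ and $\nu\to0$, we have $\vartheta\to0$ and $\tilde\chi-\chi^d\to0$. The input of the differentiator is $\bar C\tilde\chi+\vartheta=\bar C\chi^d+o(1)$. Lemma 3 gives $\theta-O\chi^d\to0$. Thus $\tilde v=v-H\chi^d$ satisfies

$$
\dot{\tilde v}\in-\tilde v-(H\chi^d+H\dot\chi^d)-\mu_0\operatorname{sgn}(\tilde v+o(1)).
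$$

By (17), each component of $\tilde v$ decays at least exponentially while its modulus exceeds that of the $o(1)$ term. Hence $\tilde v\to0$, and $e_1\to0$ by (16). Then (14) gives $m\to0$, and (13) gives $e\to0$.

Finally, let node $i$ lie outside the source components, and suppose that its parent's error tends to zero. Then $\varepsilon_i=-e_i+o(1)$ and

$$
\dot e_i\in Ae_i-Bd+\gamma\varepsilon_i+\mu\operatorname{sgn}\varepsilon_i .
$$

Once the $o(1)$ term is at most $\rho$, we have $\frac{d}{dt}|e_i|\le-(\gamma-\|A\|)|e_i|+\gamma\rho$ almost everywhere on $\{|e_i|>\rho\}$. Since $\rho$ is arbitrary, $e_i\to0$. Induction along the forest completes the proof. ∎

### 5.2 Necessity in Continuous Time

In Theorem 1, statement 2 implies statement 3, because a source component with noise-free links is such an estimator. It remains to show that 3 implies 1. The usual zero-output trajectory may have an unbounded input, so it cannot be used directly.

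Suppose that $(\lambda,x_0,d_0)$ violates Definition 3 for $\mathcal C$. After scaling by a complex number, $c=|\operatorname{Re}x_0|>0$ and $|d_0|\le\bar d/2$.

If $\operatorname{Re}\lambda=0$, the trajectory $\operatorname{Re}(e^{\lambda t}(x_0,d_0))$ is admissible. It produces the same measurements in $\mathcal C$ as the zero trajectory, but its state does not tend to zero. This contradicts statement 3.

Now let $\operatorname{Re}\lambda>0$. Let $\mathbf t_T$ be the trajectory that equals $\operatorname{Re}(e^{\lambda(t-T)}(x_0,d_0))$ on $[0,T]$ and has zero input afterwards. Its measurements in $\mathcal C$ vanish on $[0,T]$. Choose $T_*>0$ with

$$
\sum_{k\ge1}e^{-kT_*\operatorname{Re}\lambda}\le\frac{c}{4|x_0|}\le\frac14 .
$$

Any sum of trajectories $\mathbf t_{T_k}$ with $T_{k+1}\ge T_k+T_*$ converges locally uniformly and has input bounded by $2|d_0|\le\bar d$.

Choose these times inductively. The estimator converges along $\sum_{j<k}\mathbf t_{T_j}$, so we can take $T_k$ so late that its error at $T_k$ along this trajectory is less than $c/4$.

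Consider the infinite sum. On $[0,T_k]$ it produces the same measurements as $\sum_{j<k}\mathbf t_{T_j}$, and hence the same estimate. If solutions of the estimator are not unique, we extend the previously chosen solution at each stage. At time $T_k$, the two states differ by $\operatorname{Re}x_0$ plus a tail of norm at most $c/4$. The error along the infinite sum is therefore at least $c/2$ at every $T_k$. This contradiction completes the proof of Theorem 1. ∎

### 5.3 Construction and Convergence of Algorithm 2

We prove that statement 1 of Theorem 2 implies statement 2, which in turn contains statement 3. By (12) and Lemma 2,

$$
M_ie=-\sum_{j\in\mathcal N_i}M_{ij}\nu_{ij}+\text{an exponentially decaying term}.
$$

It therefore suffices to find admissible rows that make $M$ unimodular. As in [4, 5], the final stabilizing compensator is placed at one node of each source component.

If node $i$ has parent $j$, the *copying row*

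$$
\Pi_i-(I-R_i^0)\Pi_j=R_i^0\Pi_i+(I-R_i^0)(\Pi_i-\Pi_j)
$$

is admissible. Use it at all nodes outside the source components. Then $M$ is block triangular, and it remains to treat one source component.

Choose a spanning tree directed away from the root. For $i\neq1$, let $K_i^0$ be the gain in (11) that gives the copying row.

Let $\Lambda$ be the finite set of unstable zeros of $\det R_1^0$. For $i\neq1$, choose a real polynomial matrix $K_i^1$ in $s^{-1}$ with

$$
K_i^1(\lambda)=\lambda\,[\,R_i(\lambda)^*-Y_i\quad I\ \cdots\ I\,],\qquad\lambda\in\Lambda .
$$

This interpolation is possible because the data are conjugate symmetric. Put $K_i=K_i^0+\kappa(K_i^1-K_i^0)$ for a real parameter $\kappa$. We claim that, for $\kappa=1$,

$$
\operatorname{col}(\Gamma_1,M_2,M_3,\dots)(\lambda)\ \text{has full column rank for every }\lambda\in\Lambda. \tag{23}
$$

Indeed, a vector $u=\operatorname{col}(u_i)$ in its kernel satisfies, for all $i$ including the root,

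$$
R_i(\lambda)^*R_i(\lambda)u_i+\sum_{j\in\mathcal N_i}(u_i-u_j)=0 .
$$

Choose $i$ such that $u_i$ has maximal Euclidean norm. Multiply by $u_i^*$ and take real parts. Every term is nonnegative, so $R_i(\lambda)u_i=0$ and $u_j=u_i$ for all $j\in\mathcal N_i$. By strong connectivity, all $u_j$ equal one vector in $\bigcap_j\ker R_j(\lambda)$. This vector is zero by (Z) and Lemma 2.

The minors in (23) are polynomials in $\kappa$, so (23) holds for all but finitely many $\kappa$. Next let $M'=(M_{ij})_{i,j\neq1}$. At $\kappa=0$ it is triangular in the tree order, with identity diagonal blocks. By compactness of $\Omega$ in the Riemann sphere, it is unimodular for all small $\kappa$. Fix a small $\kappa$ for which (23) also holds.

The matrix

$$
\Xi=\operatorname{col}\big(I,\ -(M')^{-1}\operatorname{col}_{i\neq1}(M_{i1})\big)
$$

has entries in $\mathcal S$, and it satisfies $\Pi_1\Xi=I$ and $M_i\Xi=0$ for $i\neq1$. The matrix $\operatorname{col}(R_1^0,\ s^{-1}\Gamma_1\Xi)$ has full column rank on $\Lambda$ by (23). It has full column rank on the rest of $\Omega$ because $R_1^0$ is invertible there. Hence there are $X,X'$ over $\mathcal S$ with

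$$
XR_1^0+s^{-1}X'\Gamma_1\Xi=I .
$$

Set $M_1=XR_1^0\Pi_1+s^{-1}X'\Gamma_1$. Evaluation at infinity gives $X(\infty)=I$. Since $R_1^0\Pi_1$ is a left multiple of $\Gamma_1$, the row $M_1$ is admissible. Finally, $M_1\Xi=I$, so

$$
M\,\big[\,\Xi\quad\operatorname{col}(0,I)\,\big]=\begin{bmatrix}I&*\\0&M'\end{bmatrix}.
$$

Thus $M$ is unimodular. For a single node, the same argument applies with $\Xi=I$. ∎

### 5.4 Necessity in Discrete Time

Suppose that a distributed observer exists. We prove both parts of statement 1 of Theorem 2.

*Necessity of (Z).* We combine the local views of several runs, as in the scenario arguments of [19]. Suppose that $0\ne\zeta\in\mathcal Z_j(\lambda)$ for all $j$ in a source component $\mathcal C$, with $|\lambda|\ge1$. After scaling $\zeta$, the sequence $z^\circ(k)=\operatorname{Re}(\lambda^k\zeta)$ does not tend to zero.

For each $j\in\mathcal C$, there is a real trajectory with $y_j\equiv0$ and $z=z^\circ$. Run the network on it without link noise, and call the estimates $\hat z_l^{(j)}$. Then $\hat z_l^{(j)}-z^\circ\to0$ for all $l$.

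Now run the network on the zero trajectory, with the vanishing link noise

$$
\nu_{jl}=\hat z_l^{(j)}-\hat z_l^{(l)},\qquad j\in\mathcal C,\quad l\in\mathcal N_j\subseteq\mathcal C .
$$

By induction on time, node $j$ receives exactly what it received in run $j$, and it outputs $\hat z_j^{(j)}$. This estimate does not tend to zero, although $z\equiv0$. This is a contradiction.

*Necessity of $\mathcal Z_i(\infty)=\{0\}$.* A *history* of length $T$ specifies $x(0)$ and the inputs and link noise before time $T$. A *$\rho$-continuation* extends it with arbitrary inputs and with link noise bounded by $\rho$. We use a version of the locking sequence argument of [20]:

> For every history $\mathfrak h$ and all $\rho_0,\epsilon>0$, there are a finite $\rho_0$-continuation $\mathfrak h'$, of length $T'$, and $\rho\in(0,\rho_0]$ such that every $\rho$-continuation of $\mathfrak h'$ has all errors at most $\epsilon$ at all times $k\ge T'$.

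If this were false, we could extend $\mathfrak h$ repeatedly, with noise bounds $\rho_0,\rho_0/2,\rho_0/3,\dots$, each time past an error larger than $\epsilon$. The resulting run would contradict Definition 1.

Suppose that $\mathcal Z_i(\infty)\ne\{0\}$. Taking a real or imaginary part, we obtain a real trajectory as in Definition 2 with $z(K)=\zeta\ne0$. Apply the locking statement with $\epsilon=|\zeta|/3$ to obtain $\mathfrak h'$ and $\rho$. Apply it again to $\mathfrak h'$, with $\rho_0=\rho$ and tolerance $\epsilon'=\min\{\epsilon,\rho/2\}$, to obtain a history $\mathfrak h''$ of length $T$.

Consider two noise-free continuations of $\mathfrak h''$. Run I has zero input. Run II has the input of the chosen trajectory, shifted to start at $T$. The runs have the same $y_i$ up to time $T+K$, and the same $z$ before that time. At time $T+K$ their targets differ by $\zeta$. All errors from time $T$ on are at most $\epsilon'$. Hence the estimates in the two runs differ by at most $2\epsilon'\le\rho$ for $T\le k<T+K$.

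Form a third continuation with the input of run II. For $T\le k<T+K$, choose the link noise so that node $i$ receives what it received in run I, and every other node receives what it received in run II. By induction, node $i$ behaves as in run I up to time $T+K$, and the other nodes behave as in run II. The required noise is therefore at most $\rho$.

The third run is thus a $\rho$-continuation of $\mathfrak h'$. However, $|e_i(T+K)|\ge|\zeta|-\epsilon'>\epsilon$. This contradiction completes the proof of Theorem 2. ∎

**Remark 2.** The last argument also works for bounded inputs, after scaling the chosen trajectory. With one communication round per step, an input bound therefore cannot remove the local condition in discrete time.

## 6 Connection to Existing Literature

### 6.1 Special Case 1: Locally Reconstructible Functions Determine the State

Suppose that node $i$ can reconstruct a scalar function $c^\top x$ with a linear observer that is insensitive to its unknown inputs. Then $c^\top x\to0$ along every trajectory with $y_i\equiv0$. So $c^\top$ annihilates $\mathcal Z_i(\lambda)$ for every unstable $\lambda$. If such functions together determine the state, as required in [10, 11], then (Z) holds.

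Theorem 1 therefore covers these cases, without Assumption 1. Section 7.1 shows that it covers strictly more. The design in [11] has the separate advantage of adaptive gains computed from local data. Ours is designed centrally and uses the bound $\bar d$.

### 6.2 Special Case 2: State Estimation in Discrete Time

For $z=x$, Definition 2 gives

$$
\mathcal Z_i(\infty)=\{Bd:\ D_id=0,\ C_iBd\in\operatorname{im}D_i\}.
$$

This subspace is zero exactly when $\operatorname{rk}(U_i^\top C_iBV_i)=\operatorname{rk}(BV_i)$. That is the rank condition of [1], in the form used in [16]. Linear observers for this case, with measured outputs and partly known inputs, were characterized in [9]. Theorem 2 adds arbitrary feedthrough, arbitrary targets, and a converse for all causal schemes.

### 6.3 Special Case 3: No Inputs

Without inputs, $\mathcal Z_i(\infty)=\{0\}$ holds automatically. For $z=x$, condition (Z) is detectability of each source component, as in [4, 6]. For $z=Ex$, it is the exact condition for solving the functional estimation problem of [14] in the sense of Definition 1, when only estimates of $z$ are exchanged.

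## 7 Illustrative Examples

### 7.1 Two Nonminimum-Phase Sensors

Let $w^{(5)}=d$ and $x=(w,\dot w,\dots,w^{(4)})$. Two nodes that communicate in both directions measure

$$
y_1=(\sigma-1)^3w,\qquad y_2=(\sigma-2)^3w .
$$

Since $C_1B=C_2B=0$, the rank condition fails at both nodes, and also for the pooled measurements.

The initial states of the trajectories with $y_j\equiv0$ form a three-dimensional subspace $\mathcal V_j\subset\mathbb R^5$. These trajectories are polynomials times $e^{t}$ or $e^{2t}$. Hence every function that node $j$ can reconstruct in the sense of Section 6.1 vanishes on $\mathcal V_j$. A dimension count gives $\mathcal V_1\cap\mathcal V_2\neq\{0\}$. The locally reconstructible functions therefore do not determine the state, and the designs in [7, 8, 10, 11] do not apply.

By (3), however, $\mathcal Z_1(\lambda)\ne\{0\}$ only at $\lambda=1$, and $\mathcal Z_2(\lambda)\ne\{0\}$ only at $\lambda=2$. So (Z) holds, and Theorem 1 gives a distributed observer for every bound $\bar d$.

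### 7.2 Estimating a Sum

For a real parameter $a$, consider

$$
x_1(k+1)=2x_1(k)+d(k),\qquad x_2(k+1)=ax_2(k)-d(k),
$$

with $y_1=x_1$, $y_2=x_2$, $z=x_1+x_2$, and communication in both directions. Then

$$
z(k+1)=az(k)+(2-a)y_1(k)=2z(k)+(a-2)y_2(k).
$$

Thus $\mathcal Z_1(\infty)=\mathcal Z_2(\infty)=\{0\}$. Moreover, $\mathcal Z_1(\lambda)$ is nonzero exactly at $\lambda=a$, and $\mathcal Z_2(\lambda)$ exactly at $\lambda=2$. By Theorem 2, a distributed observer exists if and only if $a\neq2$. One such observer is

$$
\begin{aligned}
\sigma\hat z_1&=a\hat z_1+(2-a)y_1+\tfrac{a^2}{a-2}(\hat z_2-\hat z_1),\\
\sigma\hat z_2&=2\hat z_2+(a-2)y_2-\tfrac{4}{a-2}(\hat z_1-\hat z_2).
\end{aligned}
$$

Its error matrix has zero trace and determinant, so the noise-free errors vanish after two steps.

For $a=2$, no distributed observer of $z$ exists, even though $z=y_1+y_2$. The same network can estimate the whole state by exchanging two-dimensional estimates. Indeed, the rank conditions hold, and for $z=x$ the invisible subspaces at $\lambda=2$ are the two coordinate axes.

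## 8 Conclusion

In continuous time with bounded inputs, and under Assumption 1, a network that exchanges only state estimates can track exactly the systems that can be tracked from the pooled measurements of each source component. In discrete time with arbitrary inputs, the invisible subspaces decide existence for every linear target, and linear time-invariant observers suffice.

When Assumption 1 fails in continuous time, we have shown that (Z) is sufficient and that pooled strong detectability is necessary, but the two can differ. Other remaining questions are the minimal order of the observers and their design from local information.
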